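\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Adv}{\mathcal{A}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\good}{\mathbf{1}_{\mathrm{good}}}

\begin{document}
\title{How Many Memory Accesses Does a Fully-Dynamic Filter Need?\\
Tight Bounds from an Area Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fully-dynamic filter answers membership queries with false positive
probability $\eps$ while keys are inserted and deleted. It is known that
$(1+o(1))\,n\log(1/\eps)$ bits and a constant number of memory accesses per
operation can be achieved together. We determine what can be achieved with the
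fewest accesses. With words of $w=\Theta(\log n)$ bits and $\eps=o(1)$, we prove:
\begin{enumerate}
\item A tight space bound for filters that access one word per operation, for
$\log(1/\eps)=O(\sqrt w)$. It includes the exact leading constant of the
redundancy, up to $O(1)$ bits per key. One access is compatible with space
efficiency when $\log(1/\eps)=o(\sqrt w)$. From $\Omega(\sqrt w)$ up to
$o(w/\log w)$, two accesses are necessary and sufficient.
\item An area law for filters with any number of accesses. To guarantee a
nondecreasing error $\eps_j$ whenever the set has $j$ keys,
$\sum_j\log(1/\eps_j)\pm O(n)$ bits are necessary and sufficient, provided that
$\log(1/\eps_1)=o(w/\log w)$.
\end{enumerate}
The lower bounds assume nothing about how keys are encoded. We also show that
with one access, deletions can raise the redundancy from $O(1)$ to
$\Theta(w^{1/6})$ bits per key.
\end{abstract}

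\section{Introduction}

We study data structures that maintain a set of at most $n$ keys from a universe
$\UU$. A \emph{filter} accepts the keys of the set, and accepts any other key
with probability at most $\eps$. It is \emph{incremental} if it supports
insertions, and \emph{fully-dynamic} if it supports deletions too. Write
$\ell\triangleq\log(1/\eps)$.\footnote{We use $\log$ for base $2$ and $\ln$ for
base $e$.} Roughly $n\ell$ bits are necessary even for a fixed
set~\cite{carter}. We call the excess over $n\ell$ the \emph{redundancy}, and
call a filter \emph{space-efficient} if its redundancy is $o(n\ell)$.

Bercea and Even~\cite{BE} gave a space-efficient fully-dynamic filter that makes
$O(1)$ memory accesses per operation in the worst case, with high probability.
A filter's speed is largely determined by its cache misses, so the natural
target is a single access. Blocked Bloom filters~\cite{putze} meet this target,
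but they are not space-efficient and cannot delete. The prefix
filter~\cite{prefix}, which builds on~\cite{BE}, meets it for most operations
and also cannot delete. Cuckoo filters~\cite{cuckoo} and vector quotient
filters~\cite{vqf} support deletions and read two locations.

In this paper we determine when the second access is needed, and how much space
it costs to do without it.

\subsection{Our Contributions}

\paragraph{Optimal Space with One Access.}
For $x\ge1$, let
\[
\Phi(x)\triangleq x\ln x-x+1,\qquad
\Psi(x)\triangleq\int_1^x t\ln t\,dt=\frac{x^2\ln x}{2}-\frac{x^2-1}{4}.
\]

\begin{theorem}\label{thm:one}
Let $\omega(1)\le\ell\le O(\sqrt w)$. Let $x>1$ be the unique solution of
$\Phi(x)^2/\Psi(x)=(\ell^2\ln2)/w$, and let $r\triangleq\Psi(x)/\Phi(x)-1$.
The minimum number of bits in a fully-dynamic filter with one memory access per
operation is
\[
n\ell+(1\pm o(1))\cdot r\,n\ell\pm O(n).
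\]
Here $r=\Theta(\ell/\sqrt w)$. If $\ell=o(\sqrt w)$, then
$r\ell=(1+o(1))\cdot\frac23\sqrt{2\ln2}\cdot\ell^2/\sqrt w$.
\end{theorem}

For example, the optimum at $\ell=\sqrt w$ is about $2.5\,n\ell$ bits. The
redundancy is $O(n)$ precisely when $\ell=O(w^{1/4})$.

\paragraph{Optimal Number of Accesses.}

\begin{theorem}\label{thm:number}
Let $\omega(1)\le\ell\le o(w/\log w)$.
(1)~If $\ell=o(\sqrt w)$, then there is a space-efficient fully-dynamic filter
with one access per operation.
(2)~If $\ell=\Omega(\sqrt w)$, then every fully-dynamic filter with one access
per operation uses $(1+\Omega(1))\,n\ell$ bits.
(3)~If $\ell=\Omega(\sqrt w)$, then there is a space-efficient fully-dynamic
filter with two accesses per operation.
\end{theorem}

\paragraph{The Area Law.}
Behind Theorem~\ref{thm:one} is a statement about all fully-dynamic filters.
A filter has \emph{profile} $(\ell_1,\dots,\ell_n)$ if its false positive
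probability is at most $2^{-\ell_j}$ whenever the set has $j$ keys.

\begin{theorem}\label{thm:area}
Let $\ell_1\ge\dots\ge\ell_n\ge0$ be integers with $1\le\ell_1=o(w/\log w)$.
With no limit on the number of accesses, the minimum number of bits in a
fully-dynamic filter with this profile is $\sum_{j=1}^n\ell_j\pm O(n)$.
\end{theorem}

Hence graceful degradation has a price. Suppose we want error $2^{-\ell}$ up to
$m$ keys and error $2^{-\ell/2}$ up to $2m$ keys. An incremental filter achieves
this in $m\ell+O(m)$ bits by shortening its fingerprints. A fully-dynamic filter
needs $1.5\,m\ell-O(m)$ bits.

\paragraph{The Cost of Deletions.}

\begin{theorem}\label{thm:inc}
For $\omega(1)\le\ell\le O(\sqrt w)$, there is an incremental filter with one
access per operation and $n\ell+O(n\ell^3/w+n)$ bits.
\end{theorem}

At $\ell=w^{1/3}$ this is $O(1)$ redundant bits per key, compared with
$\Theta(w^{1/6})$ in Theorem~\ref{thm:one}. When accesses are unrestricted,
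deletions cost only $\log e+o(1)$ bits per key~\cite{KW,KLZ}.

\paragraph{What Remains Open.}
We do not determine the optimal number of accesses for $\ell=\Omega(w/\log w)$.
Our bounds leave an $O(n)$ term undetermined, so they do not settle the optimal
space for constant $\eps$.

\subsection{Our Model}

\paragraph{Memory Access Model.}
The memory consists of $M$ words of $w=\Theta(\log n)$ bits, with $M$ fixed in
advance. An access reads one word and may overwrite it. Nothing outside the
memory is retained between operations. Access bounds hold for every operation.
Computation is free; Section~\ref{sec:pocket} discusses its cost. We assume
$|\UU|\ge n^3$.

\paragraph{Success Probability.}
A sequence of updates is \emph{legal} if it inserts only absent keys, deletes
only present keys, and keeps at most $n$ keys present (see~\cite{AE} for the
need for such promises). Fix $T=n^{c_0}$ for any integer constant $c_0\ge2$.
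After every legal sequence of at most $T$ updates we require that:
(i)~each absent key is accepted with probability at most $\eps$, and
(ii)~with probability at least $1-1/n$, all present keys are accepted.
Thus our lower bounds cover filters that occasionally overflow. Our one-access
filters never reject a present key.

\paragraph{Hash Functions.}
As in~\cite{BE}, random functions and permutations are free. Formally, all
randomness comes from a read-only string that is independent of the updates.

\subsection{Main Ideas and Techniques}

\subsubsection{Relevant Techniques and Issues}

\paragraph{Fluctuating Loads.}
With one access, each word is a small filter whose load it cannot control.
There is no spare to which it can send keys, as there is in~\cite{BE}. Without
deletions, a crowded word can shorten its fingerprints, as in
TinySet~\cite{tinyset}. With deletions, every word is crowded at some time, and
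discarded bits stay lost after the crowd has left.

\paragraph{Sums of Hash Values.}
A sum of hash values loses nothing during an overload. Such sums are used in
variable-increment counting Bloom filters~\cite{vicbf} and in straggler
identification~\cite{EG}. A single sum has a single capacity, however, so it
spends as much on the rarest loads as on the typical ones.

\subsubsection{Our Techniques}

\paragraph{Elastic Pockets.}
We keep a separate sum, with its own capacity, for each prefix length of the
fingerprints. Precision falls as the load rises and returns when the load drops.
Any nonincreasing profile is realized in space close to its area.

\paragraph{Information Adds Up.}
To prove the converse we use tree-shaped update sequences. Kuszmaul, Liang and
Zhou~\cite{KLZ} introduced these to handle filters whose state depends on their
history. On such a sequence, a filter can forget almost nothing about old keys
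to make room for new ones. The information needed at different loads therefore
adds up.

\paragraph{One History, Many Adversaries.}
An adversary that does not know the hash functions cannot overload a chosen
word. We instead fix one history of the word, in which its load climbs far above
average. We then show that each prefix of this history occurs, with essentially
the largest possible probability, under a \emph{different} adversary. The word
cannot distinguish these adversaries, so it must satisfy all of them at once.
This is what yields the exact constant.

\subsection{Related Work}

\paragraph{Upper Bounds.}
Fingerprinting is due to Carter et al.~\cite{carter}. Space-efficient filters
with constant-time operations were obtained in the amortized~\cite{PPR},
incremental~\cite{ANS}, and worst-case fully-dynamic~\cite{BE} settings. Bender
et al.~\cite{BFKKL} reach $n\log(e/\eps)+o(n)$ bits for a wide range of
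$\eps=o(1)$, and Blelloch et al.~\cite{BHKLZ} treat constant $\eps$. These works
bound the number of accesses by a constant and do not seek the smallest one.

\paragraph{Lower Bounds.}
Following~\cite{LP,KW}, the bound $n\log(e/\eps)-o(n)$ was proved for
fully-dynamic filters with $\eps=o(1)$ and no false negatives~\cite{KLZ}. It
does not involve the number of accesses. Hu et al.~\cite{static} prove a
trade-off between accesses and redundancy for static filters; the redundancy it
forces is at most $n$ bits. Li et al.~\cite{LLYZ} prove a tight trade-off for
exact dictionaries with $\Theta(\log n)$ bits per key.

\subsection{Paper Organization}
Section~\ref{sec:prelim} contains preliminaries, and Section~\ref{sec:pocket}
presents the elastic pocket. Section~\ref{sec:area} proves the area law.
Sections~\ref{sec:upper} and~\ref{sec:lower} give the two sides of
Theorem~\ref{thm:one}. Section~\ref{sec:two} gives the filter with two accesses,
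and Section~\ref{sec:inc} treats incremental filters.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Entropy $H$ and mutual information $I$ are measured in nats. Let
$L\triangleq\ell\ln2$ and $W\triangleq w\ln2$. A binomial variable $X$ with mean
at most $k$ satisfies the Chernoff bound $\Pr[X\ge t]\le e^{-k\Phi(t/k)}$ for
$t\ge k$.

\paragraph{Information from Acceptance.}

\begin{claim}\label{cl:test}
Let $Y$ be a list of $c$ independent uniform keys from a set $K$. Let $G$ be a
random variable that determines a set of accepted keys. Suppose that each key of
$Y$ is rejected with probability at most $a$, and that a fresh uniform key of
$K$ is accepted with probability at most $a$. Then
$I(Y;G)\ge c\,(\ln(1/a)-2)$.
\end{claim}
\begin{proof}
We may assume $a<1$. By independence, $I(Y;G)\ge\sum_{y\in Y}I(y;G)$. Each term
is the divergence between the joint law of $(y,G)$ and the product of its
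marginals. The event that $G$ accepts $y$ has probability at least $1-a$ under
the former and at most $a$ under the latter. By data processing,
$I(y;G)\ge(1-a)\ln(1/a)-\ln2\ge\ln(1/a)-2$.
\end{proof}

\paragraph{The Profile of a Word.}
A word with mean load $k$ has load $t>k$ with probability about
$e^{-k\Phi(t/k)}$, so it can afford a larger error at that load. Accordingly,
define
\[
g_k(t)\triangleq\begin{cases}L&\text{if }t\le k,\\
\max\{0,\;L-k\Phi(t/k)\}&\text{if }t>k.\end{cases}
\]
Define $\Delta(k)>0$ by $k\Phi(1+\Delta(k)/k)=L$, and let
$E(k)\triangleq\int_k^\infty g_k(t)\,dt$. The area under $g_k$ is $kL+E(k)$.

\begin{claim}\label{cl:profile}
(1)~$\Delta$ and $E$ are increasing, and $L\Delta(k)/2\le E(k)\le L\Delta(k)$.
(2)~If $L=O(k)$, then $\Delta(k)=\Theta(\sqrt{kL})=O(k)$.
(3)~There is a unique $k^*$ with $k^*L+E(k^*)=W$, and $E(k^*)=r\,k^*L$ for the
value $r$ of Theorem~\ref{thm:one}.
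(4)~If $\ell=O(\sqrt w)$, then $k^*=\Theta(w/\ell)$, $L=O(k^*)$, and $r$
satisfies the estimates in Theorem~\ref{thm:one}.
\end{claim}
\begin{proof}
The derivative of $k\Phi(1+t/k)$ in $k$ is $\ln(1+t/k)-t/k\le0$, and $g_k$ is
concave on $[k,k+\Delta(k)]$. This gives~(1). Part~(2) holds because
$\Phi(1+z)=\Theta(z^2)$ for bounded $z$.

The area $kL+E(k)$ increases continuously from $0$ to $\infty$, so $k^*$ exists
and is unique. The substitution $x=1+\Delta(k)/k$, that is $k=L/\Phi(x)$, is a
bijection between $k>0$ and $x>1$. Integration by parts gives
$kL+E(k)=k^2\Psi(x)$. Hence the area equals $W$ exactly when
$\Phi(x)^2/\Psi(x)=L^2/W$, and then $W/(kL)=\Psi(x)/\Phi(x)$. This proves~(3).

For~(4), note that $\Psi(x)\le x\Phi(x)$, so $\Phi(x)/x\le L^2/W=O(1)$. Thus
$x$, $r$ and $L/k^*$ are bounded, and $k^*=\Theta(w/\ell)$. By~(1) and~(2),
$r=\Theta(\sqrt{L/k^*})=\Theta(\ell/\sqrt w)$. If $\ell=o(\sqrt w)$, then
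$z=x-1\to0$. We have $\Phi=z^2/2-z^3/6+O(z^4)$ and $\Psi=z^2/2+z^3/6+O(z^4)$.
Therefore $r\sim2z/3$ and $L^2/W\sim z^2/2$.
\end{proof}

\section{The Elastic Pocket}\label{sec:pocket}

\begin{lemma}\label{lem:pocket}
For integers $\ell_1\ge\dots\ge\ell_N\ge0$, there is a randomized summary of
$\sum_j\ell_j+O(N+\ell_1)$ bits that can be maintained under insertions and
deletions, even while the set has more than $N$ keys. Given the size $j$ of the
set, where $1\le j\le N$, it accepts every present key and accepts each absent
key with probability at most $2^{1-\ell_j}$.
\end{lemma}

\paragraph{Structure.}
Each key $y$ has a uniformly random fingerprint in
$\{1,\dots,N\}\times\{0,1\}^{\ell_1}$. Its \emph{level-$i$ truncation} $f_i(y)$
consists of the first component and the first $i$ bits. Let $n_0\triangleq2N$,
and let $n_i\triangleq|\{j:\ell_j\ge i\}|$ for $i\ge1$. For $0\le i\le\ell_1$,
fix a prime $p_i\in[2^{n_i+2},2^{n_i+3}]$ and an independent random function
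$\varphi_i$ with values in $\mathbb Z_{p_i}$. The pocket stores
\[
\sigma_i\triangleq\sum_{y\text{ present}}\varphi_i(f_i(y))\bmod p_i .
\]
This takes at most $\sum_i(n_i+3)=\sum_j\ell_j+2N+3\ell_1+3$ bits.

\paragraph{Functionality.}
An update adds or subtracts one term in each sum. For a query at size $j$, let
$d=\ell_j$. A \emph{candidate} is a multiset of $j$ level-$d$ strings whose
truncations produce $\sigma_0,\dots,\sigma_d$. We accept $y$ if $f_d(y)$ occurs
in some candidate.

\begin{proof}[Proof of Lemma~\ref{lem:pocket}]
The true multiset is a candidate, so present keys are accepted.

Fix the fingerprints. Another multiset \emph{deviates at $i$} if $i$ is the
first level at which its truncation differs from the true one. At most
$2^{j(d-i+1)}$ multisets deviate at $i\ge1$, and at most $4^N2^{jd}$ deviate at
$0$. Since $n_t\ge j$ for $t\le d$, the count is at most $\prod_{t=i}^d2^{n_t}$
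in both cases. Such a multiset differs from the true one at every level
$t\ge i$, and the multiplicities differ by less than $p_t$. It is therefore a
candidate with probability $\prod_{t=i}^d1/p_t$. So some candidate deviates at
$i$ with probability at most $4^{-(d-i+1)}$.

Let $y$ be absent. If $y$ is accepted through a candidate that deviates at
$i\ge1$, then it shares $f_{i-1}$ with a present key. This event depends only on
the fingerprints and has probability at most $2^{1-i}$. The true multiset
accepts $y$ with probability at most $2^{-d}$. The total is at most
$2^{-d}+\sum_{i=0}^d2^{1-i}\,4^{-(d-i+1)}\le2^{1-d}$.
\end{proof}

\paragraph{Computation.}
Searching for candidates in a pocket of one word takes $2^{O(w)}$ time. If
$N\le w$ and $\ell_1\ge\log w$, then polynomial time costs only
$O(N\sqrt{\ell_1\log w})$ more bits. Take $d=\lceil\sqrt{\ell_1\log w}\rceil$
and a prime $p\in[N2^d,N2^{d+1}]$. Layer $i\ge0$ hashes the keys independently
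into $\mathbb Z_p$ and stores the first $n_{id+1}$ power sums of the hash
values, as in~\cite{EG}. At size $j$, there are $\lceil\ell_j/d\rceil$ layers
with at least $j$ sums. In each of them, Newton's identities give the polynomial
whose roots are the hash values. An absent key hashes to a root with probability
at most $2^{-d}$ per layer.

\section{The Area Law}\label{sec:area}

\subsection{Tree Workloads}

Take a complete $R$-ary tree of depth $b$ and a uniformly random root-to-leaf
\emph{path}. Place an independent random list of keys on each edge. The lists
off the path have a common law $\mu$. The lists on the path are $Y_1,\dots,Y_b$,
starting from the root.

Traverse the tree depth-first from left to right. Insert the list of an edge
when descending it, and delete the list when ascending it. For $i<b$,
\emph{checkpoint $i$} is the moment just before $Y_{i+1}$ is inserted.
Checkpoint $b$ is the arrival at the leaf of the path. The keys present at
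checkpoint $i$ are those of $Y_1,\dots,Y_i$.

\begin{lemma}\label{lem:tree}
Run a deterministic machine with at most $e^{V}$ states on a tree workload.
Let $Y_i$ consist of $c_i$ independent uniform keys from $K$, and let its law be
at most $\mu/p$ pointwise. Suppose that $Y_i$ and the state $G_i$ at checkpoint
$i$ satisfy the hypothesis of Claim~\ref{cl:test} with $a=a_i$. Then
\[
V\ge\sum_{i=1}^b c_i\,(\ln(1/a_i)-2)-\frac{bV}{pR}.
\]
\end{lemma}
\begin{proof}
Let $Z$ consist of the choice of the path and all lists off it. We first show
that, for $i<b$,
\begin{equation}\label{eq:stable}
H(G_i\mid Z)-H(G_{i+1}\mid Z,Y_{i+1})\le\frac{V}{pR}.
\end{equation}
Let $u$ be the node of the path at depth $i$. Let $Q_s$ be the state at $u$
after $s$ of its subtrees have been traversed. Fix $u$ and all lists other than
$Y_1,\dots,Y_i$, and let $h_s$ be the entropy of $Q_s$ over $Y_1,\dots,Y_i$.
With these data fixed, $Q_s$ is a function of $Q_{s-1}$. Hence
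$V\ge h_0\ge\dots\ge h_R\ge0$.

Suppose the path continues to the $s$-th child of $u$. Then $G_i=Q_{s-1}$.
Moreover, given the path and the fixed lists, $Q_s$ is a function of $G_{i+1}$.
So the left side of~\eqref{eq:stable} is at most $\Ex[h_{s-1}-h_s]$.

The left side does not depend on the laws of $Y_{i+2},\dots,Y_b$, so we may take
them to be $\mu$. If $Y_{i+1}$ also had law $\mu$, then $s$ would be uniform and
independent of the fixed data, and the expectation would be at most $V/R$. Since
$h_{s-1}-h_s\ge0$, the actual law of $Y_{i+1}$ increases the expectation by a
factor of at most $1/p$. This proves~\eqref{eq:stable}.

Now $H(G_i\mid Z)=I(Y_i;G_i\mid Z)+H(G_i\mid Z,Y_i)$. Also
$I(Y_i;G_i\mid Z)\ge I(Y_i;G_i)$, because $Y_i$ is independent of $Z$. Summing
with~\eqref{eq:stable} gives
$V\ge H(G_b\mid Z)\ge\sum_iI(Y_i;G_i)-bV/(pR)$. Apply Claim~\ref{cl:test}.
\end{proof}

The lemma also holds for a randomized machine, with the error probabilities
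averaged over its random string. Indeed, apply it to each string, with $a_i$
equal to the sum of the two error probabilities for that string. Then use the
convexity of $\ln(1/a)$. This replaces $a_i$ by $2a_i$.

\subsection{Analysis: Proof of Theorem~\ref{thm:area}}

For the upper bound, use a counter and one elastic pocket with $N=n$ and
parameters $\ell_j+1$.

For the lower bound, consider a filter of $S\le n\ell_1$ bits. Let $b=\ell_1$
and $R=b^2$. Let every list consist of $c=\lfloor n/b\rfloor$ independent
uniform keys of $\UU$, so that $p=1$. Since $b\log b=o(\log n)$, the workload
has $n^{1+o(1)}$ keys. With probability $1-n^{-1+o(1)}$ they are distinct, and
the workload is legal. We may therefore take $a_i=O(2^{-\ell_{ic}})$.
Lemma~\ref{lem:tree} gives
\[
S\ge c\sum_{i=1}^b\ell_{ic}-O(n)\ge\sum_{j>c}\ell_j-O(n).
\]
The first $c$ terms of the profile add up to at most $c\ell_1\le n$. \qed

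\section{One Access: The Filter}\label{sec:upper}

\subsection{Structure}
Let $\theta\triangleq C(1+r\log w)/L$ for a large constant $C$, and note that
$\theta=o(1)$. Set
\[
k=\frac{k^*}{1+\theta},\qquad N=\lfloor k+2\Delta(k)\rfloor,\qquad
\ell_j=3+\left\lceil\frac{\min\{L,\;g_k(j)+\ln w\}}{\ln2}\right\rceil .
\]
Keys are hashed uniformly to $M=\lceil n/k\rceil$ words. Each word contains a
load counter and an elastic pocket with parameters $\ell_1,\dots,\ell_N$.

\subsection{Functionality}
An update changes the counter and the pocket in the word of its key. A counter
that reaches $w^2$ keeps that value forever. A query rejects if the counter is
$0$, accepts if it exceeds $N$, and otherwise consults the pocket. Each
operation makes one access, and no present key is ever rejected.

\subsection{Analysis: Proof of the Upper Bound in Theorem~\ref{thm:one}}

\begin{claim}
The counter and the pocket fit in one word.
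\end{claim}
\begin{proof}
Since $g_k$ is nonincreasing, $\sum_jg_k(j)\le kL+E(k)$. The term $\ln w$ affects
only $j>k$, and $N+\ell+\log w=O(k)$. So the size, in nats, is at most
$kL+E(k)+O(k+\Delta(k)\log w)$. By Claim~\ref{cl:profile},
\[
kL+E(k)\le kL+E(k^*)=W-\theta kL,\qquad \Delta(k)\le2rk^*.
\]
As $\theta kL=Ck(1+r\log w)$, the size is at most $W$ for large $C$.
\end{proof}

\begin{claim}
An absent key is accepted with probability at most $\eps$.
\end{claim}
\begin{proof}
The load $X$ of its word is binomial with mean at most $k$. By the Chernoff
bound, $\Pr[X=j]\,e^{-g_k(j)}\le\eps$ for every $j$. At load $j\le N$, the pocket
errs with probability at most $\frac14(\eps+e^{-g_k(j)}/w)$. Since $N\le w$,
these loads contribute at most $\eps/2$ in total. By the convexity of $\Phi$,
$\Pr[X>N]\le e^{-2L}=\eps^2$. The counter has reached $w^2$ with probability at
most $Te^{-w^2}\le\eps^2$.
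\end{proof}

The space is $Mw=n\ell(1+r)(1+\theta)+O(w)=n\ell(1+r)+O(n+nr\log w)$. The
quantity $r\log w$ is $O(1)$ if $\ell\le\sqrt w/\log w$, and is $o(r\ell)$
otherwise. This proves the upper bound in Theorem~\ref{thm:one}, and with it
Theorem~\ref{thm:number}(1).

\section{One Access: The Lower Bound}\label{sec:lower}

If $\ell<w^{1/4}$, then $r\ell=O(1)$. In this case we insert $n$ uniform keys and
apply Claim~\ref{cl:test} to the memory together with the random string. This
gives $Mw\ge n\ell-O(n)$, as required. From now on, $w^{1/4}\le\ell=o(w)$.

\subsection{The Adversaries}
Let $b=\lceil\log w\rceil$, $R=2^{\lceil w^{4/5}\rceil}$ and $m=n(1-1/w)$. For
each $1\le i\le b$ and each vector $\mathbf c=(c_1,\dots,c_i)\in\{1,\dots,w\}^i$,
adversary $\Adv_{\mathbf c}$ runs a tree workload up to checkpoint $i$. Every
list consists of a Poisson number of independent uniform keys of $\UU$:
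\begin{itemize}
\item a list off the path has mean length $m/w^2$;
\item the $t$-th list on the path has mean length $m\,c_t/(c_1+\dots+c_i)$.
\end{itemize}
There are at most $2w^b$ vectors. Those of length one all define the same
adversary $\Adv_1$.

A run is \emph{bad} if it is illegal, is longer than $T$, or ends with a present
key rejected. The tree has $n^{o(1)}$ edges, and at every node the expected
number of present keys is at most $n(1-1/(2w))$. Except with probability
$n^{-1+o(1)}$, a run therefore uses $n^{1+o(1)}$ distinct keys and respects the
capacity. Since $\eps=n^{-o(1)}$, a run is bad with probability at most $\eps$.
Likewise, a fresh uniform key is accepted at its end with probability at most
$2\eps$.

\subsection{Good Words}
For a fixed random string, the address accessed by an operation depends only on
its type and its key. A key is \emph{regular} if its insertion, deletion and
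query addresses coincide.

\begin{claim}
Each key is irregular with probability at most $4\eps$.
\end{claim}
\begin{proof}
If the insertion and query addresses of $y$ differ, then a query for $y$ has the
same answer before and after $y$ is inserted into the empty filter. One of the
two answers is wrong, which has probability at most $\eps+1/n$. The same
argument applies to the subsequent deletion of $y$.
\end{proof}

Fix the random string. For a word $v$, let $K_v$ be the set of regular keys with
address $v$. Let $J_v$ be the set of irregular keys whose insertion or deletion
accesses $v$. The content of $v$ depends only on the updates to $K_v\cup J_v$,
and it determines which keys of $K_v$ are accepted. For $K_v\ne\emptyset$, define
\begin{align*}
k_v&\triangleq m\,|K_v|/|\UU|,\\
\err_v(\mathbf c)&\triangleq\Pr_{\Adv_{\mathbf c}}[\text{the run is bad}]
+\Pr_{\Adv_{\mathbf c}}[\text{a fresh uniform key of $K_v$ is accepted}],\\
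L_v&\triangleq L-\ln(1+\err_v(1)/\eps).
\end{align*}
The word is \emph{good} if $|J_v|\le|K_v|/w$ and
$\err_v(\mathbf c)\le w^{b+2}\eps$ for all $\mathbf c$. A good word has
$L_v\ge L-O(\log^2w)=(1-o(1))L$.

Now draw the random string and a uniform key. If the key is regular, let $v$ be
its word. Let $\good$ indicate that the key is regular and $v$ is good.

\begin{claim}\label{cl:good}
$\Ex[\good]\ge1-O(w^{-2})$, \ $\Ex[\good L_v]\ge L-O(1)$, \ and \
$M\ge m\,\Ex[\good/k_v]$.
\end{claim}
\begin{proof}
For each $\mathbf c$, the expectation of $\err_v(\mathbf c)$ is at most $3\eps$
(counting irregular keys as zero). By Markov's inequality and a union bound, the
condition on the errors fails with probability $O(w^{-2})$. The words with
$|J_v|>|K_v|/w$ have at most $w\sum_v|J_v|$ regular keys in total. The
expectation of this number is at most $8w\eps|\UU|=O(w^{-2})|\UU|$. This proves
the first bound. The second follows from $L_v\ge L-\err_v(1)/\eps$. Finally,
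$m\,\Ex[\good/k_v]$ is the expected number of good words.
\end{proof}

\subsection{The Load of a Good Word}
Fix the random string and a good word $v$, and write $k=k_v$. Under $\Adv_1$,
let $X$ be the number of keys of $K_v$ in the list on the path. It is Poisson
with mean $k$. By the \emph{error} under a condition we mean the sum that
defines $\err_v$, with both probabilities conditioned.

\begin{claim}\label{cl:first}
If $k\ge16$, then there is an integer $c_1$ with $|c_1-k|\le2\sqrt k$ such that
the error of $\Adv_1$ conditioned on $X=c_1$ is at most $2e^{-L_v}$. Moreover,
$k\le2W/L$.
\end{claim}
\begin{proof}
By Chebyshev's inequality, $\Pr[|X-k|\le2\sqrt k]\ge3/4$. Since
$\err_v(1)\le e^{-L_v}$, some value $c_1$ in this range works. Conditioned on
$X=c_1$, the $c_1$ keys are independent and uniform in $K_v$.
Claim~\ref{cl:test} gives $W\ge c_1(L_v-3)=(1-o(1))\,c_1L$. The bound on $k$
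follows, since $W/L\to\infty$.
\end{proof}

\begin{claim}\label{cl:load}
If $\ell=O(\sqrt w)$, then $k\,(L_v-O(1))\le(1+o(r))\,k^*L$.
\end{claim}
\begin{proof}
This is clear if $k\le k^*$. Assume $k>k^*$ and write $\Delta=\Delta(k)$. By
Claims~\ref{cl:profile} and~\ref{cl:first}, we have $k=\Theta(w/\ell)=O(w^{3/4})$
and $\Delta=\Theta(\sqrt{kL})=O(k)$.

Take $c_1$ from Claim~\ref{cl:first} and let $j_1=c_1$. For $2\le i\le b$, let
\[
j_i=\lfloor k+i\Delta/b\rfloor,\qquad c_i=j_i-j_{i-1}.
\]
Since $\Delta/b=\omega(\sqrt k)$, we have $c_i\ge\Delta/b-1\ge1$ for $i\ge2$.
Every $c_i$ is $O(k)$, and so at most $w$.

We apply Lemma~\ref{lem:tree} to the word $v$, with $V=W$ and $K=K_v$. The law
$\mu$ is that of an adversary's off-path list, restricted to $K_v\cup J_v$. Such
a list has mean length at most $1$. It consists of exactly $c_i$ keys, all from
$K_v$, with probability at least $e^{-1}(k/w^2)^{c_i}/c_i!$. Conditioned on this
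event, it has the law of $Y_i$. So we may take $p=2^{-O(w^{3/4}\log w)}$, and
then $bW/(pR)\le1$.

To bound $a_i$, run $\Adv_{(c_1,\dots,c_i)}$. Condition on the event that, for
every $t\le i$, the $t$-th list on the path has exactly $c_t$ keys from $K_v$
and none from $J_v$. The word then sees precisely the workload of the lemma, up
to checkpoint $i$.

The Poisson counts involved are independent, and the path has at most $k/w\le1$
keys of $J_v$ in expectation. Using $c!\le e\sqrt c\,(c/e)^c$, the event has
probability at least
\[
e^{-1}\prod_{t\le i}\frac{e^{-kc_t/j_i}\,(kc_t/j_i)^{c_t}}{c_t!}
\;\ge\;w^{-O(b)}\,e^{-k}\Bigl(\frac{ek}{j_i}\Bigr)^{j_i}
\;=\;w^{-O(b)}\,e^{-k\Phi(j_i/k)}.
\]
Since $v$ is good, for $i\ge2$ we may take
\[
\ln(1/a_i)=g_k(j_i)-O(\log^2w)\ge g_k(k+i\Delta/b)-O(\log^2w).
\]
For $i=1$, Claim~\ref{cl:first} lets us take $a_1=2e\cdot e^{-L_v}$; the factor
$e$ pays for excluding $J_v$.

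As $g_k$ is nonincreasing,
$\frac\Delta b\sum_{i=2}^bg_k(k+i\Delta/b)\ge E(k)-2L\Delta/b$. The lemma now
yields
\[
W\ge k\,(L_v-O(1))+E(k)-O\bigl(L\sqrt k+L\Delta/b+bL+\Delta\log^2w\bigr).
\]
Each of the four error terms is $o(L\Delta)$, and hence $o(E(k))$. Finally,
$E(k)\ge E(k^*)=r\,k^*L$ and $W=(1+r)\,k^*L$. Rearranging proves the claim.
\end{proof}

\subsection{Analysis: Proof of Theorems~\ref{thm:one} and~\ref{thm:number}(2)}

Let $\ell=O(\sqrt w)$. The error terms in Claim~\ref{cl:load} are uniform over
good words. Together with Claim~\ref{cl:good} and $w/k^*=(1+r)\ell$, it gives
\[
Mw\ \ge\ \frac{mw\,(L-O(1))}{(1+o(r))\,k^*L}\ \ge\ n\ell+(1-o(1))\,r\,n\ell-O(n).
\]
This completes the proof of Theorem~\ref{thm:one}. It also proves
Theorem~\ref{thm:number}(2) when $\ell\le C\sqrt w$ for a constant $C$, because
then $r=\Omega(1)$.

Let $\ell>C\sqrt w$, and suppose that a good word has $k\ge W/(4L)$. Put
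$c=\lceil3W/L\rceil$. Since $k\le2W/L$, we have
$\Pr[X=c]\ge e^{-O(W/L)}\ge e^{-L/3}$ for large $C$. The error of $\Adv_1$
conditioned on $X=c$ is then at most $w^{b+2}\eps\,e^{L/3}\le e^{-L/2}$.
Claim~\ref{cl:test} gives $W\ge c(L/2-2)>W$, a contradiction. So every good word
has $k<W/(4L)$, and Claim~\ref{cl:good} gives $Mw\ge(4-o(1))\,n\ell$. \qed

\section{Two Accesses}\label{sec:two}

Let $\Omega(\sqrt w)\le\ell\le o(w/\log w)$. We adapt the Iceberg
rule~\cite{tiny}, which uses one primary bin and two backup bins. In our
version, the primary bin also serves as one of the backups. The analysis uses
witness trees~\cite{cole,vocking}.

\subsection{Structure}
Let $c=2c_0+6$, $N=\lceil c\log n\rceil$, $D=2c+2\lceil\log N\rceil+2$ and
$B=\lceil2w/\eps\rceil$. Each key is hashed to a uniform fingerprint in
$\{1,\dots,M\}\times\{1,\dots,B\}$. Let $\pi_1,\pi_2$ be independent random
permutations of the fingerprints, and write $\pi_i(z)=(h_i(z),q_i(z))$. A
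fingerprint $z$ is stored in word $h_i(z)$ for one $i\in\{1,2\}$. Its
\emph{entry} consists of $i$, $q_i(z)$, and a multiplicity of at most $w^2$. An
entry identifies its fingerprint and takes $\ell+O(\log w)$ bits.

Each word has a \emph{main area} for $\lceil(1+\delta)k\rceil$ entries, where
$\delta=k^{-1/3}$, and a \emph{side area} for $D$ entries. Since
$D=O(\log w)=o(w/\ell)$, both areas fit for some $k=(1-o(1))\,w/\ell$. We take
$M=\lceil n/k\rceil$, so the space is $(1+o(1))\,n\ell$.

\subsection{Functionality}
An operation on fingerprint $z$ accesses $h_1(z)$ and $h_2(z)$. A query looks
for the entry of $z$. An update changes its multiplicity, and removes the entry
if the multiplicity becomes zero. If an inserted fingerprint has no entry, we
say that it \emph{arrives}. It enters the main area of $h_1(z)$ if there is
room. Otherwise it enters the less occupied of its two side areas.

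\subsection{Analysis: Proof of Theorem~\ref{thm:number}(3)}
An absent key shares a fingerprint with a present key with probability at most
$n/(MB)\le\eps/2$. A multiplicity reaches $w^2$ with probability
$n^{-\omega(1)}$. It remains to prove the following.

\begin{claim}
With probability $1-o(1/n)$, no side area ever holds $D$ entries.
\end{claim}
\begin{proof}
Fix the fingerprints of the keys. This fixes which fingerprints are present at
each time, and when they arrived. View $z$ as an edge between $h_1(z)$ and
$h_2(z)$. A word is \emph{hot} at a given time if it is $h_1(z)$ for at least
$(1+\delta)k$ present fingerprints $z$. Two facts follow from the insertion
rule.
\begin{enumerate}
\item If $z$ entered a side area, then $h_1(z)$ was hot just before $z$ arrived.
\item If a word has $d$ side entries, then just before the $i$-th most recent of
them arrived, both of its endpoints had at least $d-i$ side entries.
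\end{enumerate}

\emph{Exploration.} Suppose word $v_0$ has $D$ side entries at time $t_0$. Mark
$v_0$ as visited, and explore in rounds. A round begins by revealing an
unrevealed edge among the $2c$ most recent side entries of $v_0$ at time $t_0$.
If a revealed edge leads to an unvisited word, we label that word with the time
just before the edge arrived. The words found in the round are expanded in
breadth-first order. To expand a word, we reveal, one at a time, its two most
recent side entries at the time of its label. An edge that leads to a visited
word is a \emph{collision}, and it ends the round. We stop after $N$ edges or
$c$ collisions.

Each round adds at most two edges at $v_0$, so a new round can always begin. An
expanded word has depth at most $\log N+1$, so by fact~2 it has at least two
side entries. The only revealed edge at this word is the edge that led to it,
which is absent at the time of the label. Hence the revealed edges are distinct.
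We end with $a\le N$ edges and $\chi\le c$ collisions, where $a=N$ or $\chi=c$.
Each word meets at most $2c$ revealed edges. By fact~1, we obtain $u\ge a/(2c)$
distinct words, each hot at a time determined by the exploration.

\emph{Counting.} An exploration is specified by $t_0$, $v_0$, and the following
data for each edge: whether it is a collision, its fingerprint (one of at most
$n$ present at a known time), its orientation, and its far endpoint. So there
are at most $TM(4n)^aM^{a-\chi}(N+1)^\chi$ specifications. Each fixes $2a$ hash
values, which occur with probability at most $(2/M^2)^a$.

Condition on these values, and let $s=\lfloor\delta k/4\rfloor$. For each of the
$u$ words, choose an ordered $s$-tuple of distinct unrevealed fingerprints that
are present at its specified time and that $h_1$ maps to it. If all $u$ words
are hot, there are at least $((1+\delta/2)k)^{us}$ ways to do so. The expected
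number of ways is at most $(nB/(MB-N-us))^{us}\le((1+\delta/4)k)^{us}$. By
Markov's inequality, they are all hot with probability
$e^{-\Omega(\delta us)}=e^{-\Omega(k^{1/3}a)}$.

For given $a$ and $\chi$, the total probability is therefore at most
\[
TM\Bigl(8k\,e^{-\Omega(k^{1/3})}\Bigr)^a\Bigl(\frac{N+1}M\Bigr)^{\chi}
\le TM\,2^{-a}\,n^{-\chi/2}\le TM\,n^{-c/2}\le n^{-2}.
\]
There are $O(\log n)$ pairs $(a,\chi)$.
\end{proof}

\section{Incremental Filters: Proof of Theorem~\ref{thm:inc}}\label{sec:inc}

We analyze fingerprint shortening in the style of~\cite{tinyset}. Hash the keys
to $\lceil n/k\rceil$ words. A word stores its load $j$, with the counter of
Section~\ref{sec:upper}. It also stores the multiset of the $t_j$-bit prefixes
of random fingerprints of its keys. Here $t_j$ is the largest $t$ with
$\binom{2^t+j-1}{j}\le e^{W'}$, where $W'=W-O(\log w)$ leaves room for the
counter. Since $t_j$ is nonincreasing, an insertion needs only this word.

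By maximality, $(e(2^{t_j+1}+j)/j)^j>e^{W'}$. So the error at load $j$ is at most
$\min\{1,j2^{-t_j}\}=O(e^{-W'/j})$. Let $\gamma=L^2/W'$, and note that
$W'/j\ge2L-\gamma j$. The load $X$ satisfies
$\Ex[e^{\gamma X}]\le e^{k(e^\gamma-1)}$. With $k=L/(e^\gamma-1)$, the error is
thus $O(e^{-2L}\,\Ex[e^{\gamma X}])=O(\eps)$. The number of bits per key is
\[
\frac wk=\ell\cdot\frac W{W'}\cdot\frac{e^\gamma-1}{\gamma}=\ell+O(\ell^3/w+1).
\]
Increasing $\ell$ by a constant brings the error down to $\eps$. \qed

\end{document}
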